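\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of nearly homocyclic groups]{A characterization of nearly homocyclic groups via sets of lengths in transfer Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system of sets of lengths of a transfer Krull monoid over a finite abelian group $G$ is conjectured to determine $G$, apart from four small groups. This is known for groups of rank at most two and, by recent work of Zhong, for the homocyclic groups $C_n^r$. We prove it for every group $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$, with $1<n_1\mid\ldots\mid n_r$, that satisfies
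\[
n_1-r-1\ge\max\{(r+1)n_r/n_1,\ \log_2|G|\}\,.
\]
For each $\varepsilon>0$, this covers all but finitely many groups with $rn_r\le n_1^{2-\varepsilon}$. No information on the value of the Davenport constant is needed. The proof recovers the large invariant factors one at a time, and it does so also for groups that have small invariant factors.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{s1}

An element $a$ of an atomic monoid $H$ may have factorizations into atoms with different numbers of factors. These numbers form the set of lengths $\mathsf L(a)$, and the family $\mathcal L(H)$ of all such sets is the system of sets of lengths of $H$. Suppose that $H$ is a transfer Krull monoid over a finite abelian group $G$. The basic example is the multiplicative monoid of a ring of algebraic integers with class group $G$. Then $\mathcal L(H)$ equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. The Characterization Problem asks whether $G$ can be recovered from this system, and the expected answer is as follows (see \cite{Ge16} and \cite[Section 7.3]{GHK}). Here $\mathsf D(G)$ is the Davenport constant.

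\begin{conjecture}\label{conj}
If $G$ and $G'$ are finite abelian groups with $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$, then $G\cong G'$.
\end{conjecture}

Two approaches have been successful. The first uses minimal zero-sum sequences of length $\mathsf D(G)$, and so requires a good knowledge of the Davenport constant. It settles the groups of rank two \cite{GS} and some special families such as $C_2^2\oplus C_{2n}$ \cite{Sc11}. The second uses the differences of long sets of lengths. It was applied to the groups $C_n^r$ in \cite{GZ17, Zh18a}. By adding the refined elasticities $\rho^*(G,d)$, Zhong \cite[Theorem 1.2]{Zh18b} obtained $C_n^r$ for $r\le n-3$, and for $r\ge n-1$ when $n$ is a prime power. He has recently completed the homocyclic case \cite[Theorem 1.1]{Zh26}.

We take the second approach beyond homocyclic groups, with no fixed bound on the rank or on the number of distinct invariant factors. For $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, we set
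\[
\mathsf q_j(G)=n_{r-j+1}\ \text{ for } 1\le j\le r,\qquad \mathsf q_j(G)=1\ \text{ for } j>r\,.
\]
Thus $\mathsf q_j(G)$ is the $j$-th largest invariant factor.

\begin{theorem}\label{main}
Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$ with $\mathcal L(H)=\mathcal L(H')$. Let $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$, where $r\in\N$ and $1<n_1\mid\ldots\mid n_r$.
\begin{enumerate}
\item Let $1\le j\le r$ and $m=\mathsf q_j(G)$. If
\[
m-j-1\ge\max\Big\{(j+1)\frac{n_r}{m},\ \log_2|G|\Big\},
\]
then $\mathsf q_j(G')=\mathsf q_j(G)$.
\item If $n_1-r-1\ge\max\{(r+1)n_r/n_1,\ \log_2|G|\}$, then $G\cong G'$.
\item If $n_r$ is a prime power and $n_1-r-2\ge(r+2)n_r/n_1$, then $G\cong G'$.
\end{enumerate}
\end{theorem}

Since $|G|\le n_r^r$, the hypothesis of the second statement holds whenever
\begin{equation}\label{simple}
r+1\le\frac{n_1}{1+\max\{n_r/n_1,\ \log_2n_r\}}\,.
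\end{equation}
For fixed $\varepsilon>0$, all but finitely many groups with $rn_r\le n_1^{2-\varepsilon}$ satisfy \eqref{simple}. So the exponent may be almost as large as $n_1^2$, or the rank almost as large as $n_1$. For example, Conjecture \ref{conj} holds for $C_m^a\oplus C_{2m}^b$ if $2\le a+b+1\le m/(2+\log_2m)$. When $m$ is a power of $2$, it suffices that $1\le a+b\le m/3-2$.

The proof examines the single difference $d=m-j-1$. A subgroup $C_m^j$ of $G$ produces long sets of lengths with this difference, and we show that $\rho^*(G,d)=1+d/(j+1)$. In a group of the same exponent whose $j$-th largest invariant factor is smaller than $m$, the difference $d$ can only come from subsets all of whose atoms have cross number at least one. This forces the refined elasticity to be at least $1+d/2$.

Section \ref{s2} fixes the notation and states the results that we quote. Section \ref{s3} contains the two estimates for $\rho^*(G,d)$, and Section \ref{s4} derives Theorem \ref{main} from them. Section \ref{s5} discusses the limits of the method.

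\section{Background on transfer Krull monoids and sets of lengths}\label{s2}

We use the notation of \cite{GHK, Zh18b}. Statements from \cite{Zh18b} are numbered as in its arXiv version. We write $\N$ for the positive integers and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. In this section and the next, $G$ is a finite abelian group with $|G|\ge3$, rank $\mathsf r(G)$, and exponent $\exp(G)$.

\medskip\noindent{\bf Monoids of zero-sum sequences.}
A sequence over $G_0\subset G$ is an element $S=\prod_{g\in G_0}g^{\mathsf v_g(S)}$ of the free abelian monoid with basis $G_0$. Its support, sum, and cross number are
\[
\supp(S)=\{g\mid\mathsf v_g(S)>0\},\qquad \sigma(S)=\sum_g\mathsf v_g(S)g,\qquad \mathsf k(S)=\sum_g\frac{\mathsf v_g(S)}{\ord(g)}\,.
\]
The sequences with sum zero form a monoid $\mathcal B(G_0)$. Its set of atoms $\mathcal A(G_0)$ consists of the minimal zero-sum sequences, and $\mathsf D(G)$ is the largest number of terms of an atom over $G$. We set $\mathcal L(G_0)=\{\mathsf L(B)\mid B\in\mathcal B(G_0)\}$, where $\mathsf L(1)=\{0\}$.

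\medskip\noindent{\bf Transfer Krull monoids.}
An atomic unit-cancellative monoid $H$ is a transfer Krull monoid over $G$ if it admits a weak transfer homomorphism to $\mathcal B(G)$. Commutative Krull monoids with class group $G$ and a prime divisor in every class are examples; for others see \cite{Ge16}. The only property we use is $\mathcal L(H)=\mathcal L(G)$.

\medskip\noindent{\bf Distances and elasticities.}
Let $\Delta(G_0)$ be the set of differences between consecutive elements of the sets in $\mathcal L(G_0)$. Let $\rho(G_0)$ be the supremum of $\max\mathsf L(B)/\min\mathsf L(B)$ over all nontrivial $B\in\mathcal B(G_0)$. The set $G_0$ is \emph{half-factorial} if $\Delta(G_0)=\emptyset$. It is an \emph{LCN-set} if $\mathsf k(A)\ge1$ for all $A\in\mathcal A(G_0)$.

\begin{lemma}\label{basic}
Let $G_0\subset G$ and $n=\exp(G)$.
\begin{enumerate}
\item The set $G_0$ is half-factorial if and only if all its atoms have cross number $1$.
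\item Suppose $G_0$ is not half-factorial. Then $\min\Delta(G_0)=\gcd\Delta(G_0)$. If $G_0$ is moreover an LCN-set, then $\min\Delta(G_0)\le|G_0|-2$.
\item For $A\in\mathcal A(G_0)$, both $n$ and $n\mathsf k(A)$ belong to $\mathsf L(A^n)$.
\item Let $(g_1,\ldots,g_j)$ be a basis of a subgroup $C_m^j$ consisting of elements of order $m\ge j+2$, and let $g_0=-(g_1+\ldots+g_j)$. Then $\Delta(\{g_0,\ldots,g_j\})=\{m-j-1\}$ and $\rho(\{g_0,\ldots,g_j\})=m/(j+1)$.
\item If $G$ is a $p$-group, then $\mathsf k(A)\le\mathsf r(G)$ for all $A\in\mathcal A(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., 2., and 5., see \cite[Propositions 6.7.3 and 1.4.4, Lemma 6.8.6, and Theorem 5.5.9]{GHK}. For 3., factor $A^n$ into atoms of the form $g^{\ord(g)}$. In 4., the atoms are $W=g_0\cdots g_j$ and $g_0^m,\ldots,g_j^m$. All relations between them are generated by $W^m=g_0^m\cdots g_j^m$, which gives both assertions.
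\end{proof}

For $d\in\N$, we call $G_0$ \emph{$d$-congruent} if every set in $\mathcal L(G_0)$ lies in a single residue class modulo $d$. This property is also known as congruence half-factoriality, see \cite{PS}. It passes to subsets, and it holds if and only if $G_0$ is half-factorial or $d\mid\min\Delta(G_0)$. By Lemma \ref{basic}.2,
\begin{equation}\label{small}
\text{a $d$-congruent LCN-set with at most $d+1$ elements is half-factorial.}
\end{equation}

Let $\Delta^*(G)=\{\min\Delta(G_0)\mid G_0\subset G,\ \Delta(G_0)\ne\emptyset\}$. Let $\Delta_1(G)$ be the set of those $d\in\N$ for which $\mathcal L(G)$ contains arbitrarily long almost arithmetical progressions with difference $d$ (see \cite[Definition 4.3.12]{GHK}). For $d\in\Delta_1(G)$, Zhong \cite[Definition 3.3]{Zh18b} defined
\[
\rho^*(G,d)=\max\{\rho(G_0)\mid G_0\subset G\text{ is $d$-congruent and not half-factorial}\}\,.
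\]
We need only the following properties of these invariants.

\begin{lemma}\label{known}
\begin{enumerate}
\item We have $\Delta^*(G)\subset\Delta_1(G)$. For every $d\in\Delta_1(G)$, there is a $d$-congruent subset of $G$ that is not half-factorial.
\item If $d\in[1,\mathsf r(G)-1]$, then $d\in\Delta_1(G)$ and $\rho^*(G,d)\ge1+d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Corollary 4.3.16]{GHK} for 1., and \cite[Lemmas 2.3.1 and 3.6]{Zh18b} for 2.
\end{proof}

\begin{lemma}\label{invariance}
Suppose that $\mathsf D(G)\ge4$, and let $G'$ be a finite abelian group with $\mathcal L(G)=\mathcal L(G')$.
\begin{enumerate}
\item We have $\Delta_1(G)=\Delta_1(G')$, and $\rho^*(G,d)=\rho^*(G',d)$ for all $d\in\Delta_1(G)$.
\item If $\mathsf r(G)\le\exp(G)-3$, then $\exp(G')=\exp(G)$.
\item If $G$ embeds into $G'$, then $G\cong G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are \cite[Proposition 3.5, Theorem 4.2.3, and Lemma 4.1.1]{Zh18b}.
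\end{proof}

\section{The invariant $\rho^*(G,d)$ and the invariant factors}\label{s3}

The structure of $d$-congruent sets is studied in \cite{Zh18b, Zh26} for $d\ge\lfloor\exp(G)/2\rfloor$. We have to work with differences as small as about $\sqrt{\exp(G)}$. Throughout this section we set $n=\exp(G)$, and for the difference $d\in\N$ under consideration we write
\begin{equation}\label{division}
n=ud+e\qquad\text{with integers } u\ge0\text{ and } e\in[1,d]\,.
\end{equation}

We begin with atoms of large cross number. Bounds for minimal distances in terms of cross numbers, and logarithmic bounds, are familiar from the study of $\Delta^*(G)$; compare \cite{Sc05, PS}. We prove the version that we need, in which $G_0$ is not assumed to be an LCN-set. Counting atoms by a multiplicity in which they exceed a given atom is also a step in \cite[Lemma 3.2]{Zh26}.

\begin{lemma}\label{heavy}
If $G_0\subset G$ has an atom of cross number greater than $1$, then $\min\Delta(G_0)\le\log_2|G|-1$.
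\end{lemma}

\begin{proof}
Let $G_0=\{g_1,\ldots,g_s\}$. Choose $U\in\mathcal A(G_0)$ for which the vector
\[
(\mathsf k(U),\mathsf v_{g_1}(U),\ldots,\mathsf v_{g_s}(U))
\]
is lexicographically largest. Then $\mathsf k(U)>1$. These vectors are additive on sequences, and distinct atoms have distinct vectors. Hence, for every $N\in\N$, a factorization of $U^N$ that involves an atom other than $U$ has length greater than $N$.

Put $t=\lfloor\log_2|G|\rfloor+1$. It suffices to find such a factorization with $N\ge2$ and length at most $t$, for then $\min\Delta(G_0)\le t-2$.

\smallskip\noindent
CASE 1: $|\supp(U)|\le t$.

For $g\in\supp(U)$, the atom $g^{\ord(g)}$ divides $U^n$, and it differs from $U$ because its cross number is $1$. Let $N$ be minimal such that $U^N$ is divisible by an atom other than $U$. Then $N\ge2$. Take a factorization $U^N=A_1\cdots A_\ell$ involving such an atom. No $A_i$ equals $U$, since cancelling it would contradict the minimality of $N$. By minimality again, no $A_i$ divides $U^{N-1}$. So for every $i$ there is an $h_i\in\supp(U)$ with
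\[
\mathsf v_{h_i}(A_i)>(N-1)\mathsf v_{h_i}(U)\ge\tfrac12\mathsf v_{h_i}(U^N)\,.
\]
The elements $h_1,\ldots,h_\ell$ are therefore distinct, and $\ell\le t$.

\smallskip\noindent
CASE 2: $|\supp(U)|>t$.

Choose $E\subset\supp(U)$ with $|E|=t$. Since $2^t>|G|$, two distinct subsets of $E$ have the same sum. After removing their common elements, we obtain squarefree sequences $X$ and $Y$ over $E$ with disjoint supports and $\sigma(X)=\sigma(Y)$. Both are nontrivial, because $U$ has no proper nontrivial zero-sum subsequence. Now
\[
U^2=B_1B_2,\qquad\text{where } B_1=UXY^{-1}\text{ and } B_2=UYX^{-1}\text{ lie in }\mathcal B(G_0)\,.
\]
Let $A$ be an atom dividing $B_1$. Since $U\nmid B_1$, we have $A\ne U$, and so $\mathsf v_g(A)>\mathsf v_g(U)$ for some $g$. Then $g\in\supp(X)$ and $\mathsf v_g(A)=\mathsf v_g(B_1)$. Consequently a factorization of $B_1$ has at most $|\supp(X)|$ factors. Likewise a factorization of $B_2$ has at most $|\supp(Y)|$ factors. Together they give a factorization of $U^2$ of length at most $t$ in which $U$ does not occur.
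\end{proof}

Next we consider atoms of small cross number. The argument extends that of \cite[Lemma 2.6.1]{Zh18b}.

\begin{lemma}\label{light}
Let $G_0\subset G$ be $d$-congruent.
\begin{enumerate}
\item Every $A\in\mathcal A(G_0)$ satisfies $\mathsf k(A)\ge e/n$.
\item If $u|G_0|<e$, then $G_0$ is an LCN-set.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma \ref{basic}.3, $n\mathsf k(A)$ is a positive integer congruent to $n$ modulo $d$. The least such integer is $e$.

2. Suppose that $G_0$ is not an LCN-set, and let $W\in\mathcal A(G_0)$ have minimal cross number $\kappa<1$. Fix $g\in\supp(W)$, and put $\theta_g=\mathsf v_g(W)/\ord(g)$ and $N=\lceil1/\theta_g\rceil$. Then $W^N$ has a factorization containing the atom $g^{\ord(g)}$. Its length $\ell$ satisfies
\[
N\kappa=\mathsf k(W^N)\ge1+(\ell-1)\kappa>\ell\kappa\,.
\]
Thus $1\le\ell<N$. Since $\ell\equiv N\pmod d$, we get $N\ge d+1$, that is, $1/\theta_g>d$. The integer $n\theta_g$ is therefore smaller than $n/d\le u+1$, so it is at most $u$. Summing over $g$ and using 1., we obtain
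\[
e\le n\kappa=\sum_{g\in\supp(W)}n\theta_g\le u|G_0|\,,
\]
a contradiction.
\end{proof}

The following lemma connects cross numbers with a single invariant factor. The idea of reducing to small supports one prime at a time comes from the proof of \cite[Lemma 3.7]{Zh18b}, which treats atoms of cross number greater than $1$. By working in the lattice of relations, we obtain a statement for all atoms and all $d$. It will be applied in particular to atoms of cross number less than $1$.

\begin{lemma}\label{denominator}
Let $G_0\subset G$ be $d$-congruent and let $j\in\N$. Suppose that every subset of $G_0$ with at most $j$ elements is half-factorial. Then
\[
\mathsf q_j(G)\big(\mathsf k(A)-1\big)\in d\Z\qquad\text{for all } A\in\mathcal A(G_0)\,.
\]
\end{lemma}

\begin{proof}
We identify sequences with their vectors of multiplicities, and we set
\[
\Lambda=\Big\{x\in\Z^{G_0}\Bigm|\sum_{g\in G_0}x_gg=0\Big\}\,.
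\]
Adding large multiples of $n$ to the nonzero coordinates shows that every $x\in\Lambda$ is a difference of two zero-sum sequences with supports in $\supp(x)$. Since $G_0$ is $d$-congruent, the rule
\[
\varphi(B)=\mathsf k(B)-\ell+d\Z,\qquad\text{where }\ell\in\mathsf L(B),
\]
defines a monoid homomorphism $\mathcal B(G_0)\to\Q/d\Z$. It extends to a group homomorphism $\varphi\colon\Lambda\to\Q/d\Z$. By the hypothesis and Lemma \ref{basic}.1,
\begin{equation}\label{vanish}
\varphi(x)=0\qquad\text{for all } x\in\Lambda\text{ with }|\supp(x)|\le j\,.
\end{equation}

Put $q=\mathsf q_j(G)$ and $\Gamma=\{x\in\Z^{G_0}\mid qx\in\Lambda\}$. Let $\Gamma_0$ be the subgroup generated by those $x\in\Gamma$ with $|\supp(x)|\le j$. We claim that $\Gamma_0=\Gamma$. As $n\Z^{G_0}\subset\Gamma_0$, the group $\Gamma/\Gamma_0$ is finite, and we show that no prime $p$ divides its order.

The group $K=\langle qg\mid g\in G_0\rangle$ is a subgroup of $qG$, so its rank is at most $j-1$. Hence there is a set $E\subset G_0$ with $|E|\le j-1$ such that the elements $qh$, $h\in E$, span the vector space $K/pK$. Multiplication by $p$ is then surjective on $K/\langle qh\mid h\in E\rangle$, and so the order $a$ of this group is prime to $p$. For each $g\in G_0\setminus E$ we have $aqg\in\langle qh\mid h\in E\rangle$. This gives a vector $y^{(g)}\in\Gamma$ with support in $E\cup\{g\}$ and with $g$-coordinate $a$. In particular, $y^{(g)}\in\Gamma_0$. For any $x\in\Gamma$, the vector
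\[
ax-\sum_{g\in G_0\setminus E}x_gy^{(g)}
\]
lies in $\Gamma$ and has its support in $E$, so it lies in $\Gamma_0$. Thus $a$ annihilates $\Gamma/\Gamma_0$, and the claim follows.

By the claim and \eqref{vanish}, the homomorphism $x\mapsto\varphi(qx)$ vanishes on $\Gamma$. Every atom $A$ belongs to $\Gamma$, and hence $q(\mathsf k(A)-1)+d\Z=q\varphi(A)=0$.
\end{proof}

We now prove the two estimates announced in the introduction.

\begin{proposition}\label{key}
Let $m$ be a positive divisor of $n=\exp(G)$, let $j\in\N$, and suppose that
\[
d:=m-j-1\ge(j+1)\frac nm\,.
\]
\begin{enumerate}
\item If $m\mid\mathsf q_j(G)$, then $d\in\Delta_1(G)$ and $\rho^*(G,d)\ge1+d/(j+1)$.
\item If $d\in\Delta_1(G)$ and $d\ge\log_2|G|$, then $\rho^*(G,d)\le1+d/(j+1)$.
\item If $d\in\Delta_1(G)$ and $\mathsf q_j(G)<m$, then $\rho^*(G,d)\ge1+d/2$. If, in addition, $G$ is a $p$-group, then $\mathsf r(G)\ge d+1$.
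\end{enumerate}
\end{proposition}

\begin{proof}
Put $c=n/m$. Then $n=cd+c(j+1)$ and $c(j+1)\in[1,d]$. So in \eqref{division} we have
\[
u=c,\qquad e=c(j+1),\qquad\text{and}\qquad\frac ne=\frac m{j+1}=1+\frac d{j+1}\,.
\]

1. The group $G$ has a subgroup isomorphic to $C_m^j$. Apply Lemmas \ref{basic}.4 and \ref{known}.1.

2. Let $G_0\subset G$ be $d$-congruent and not half-factorial. Then $\min\Delta(G_0)\ge d\ge\log_2|G|$. Lemmas \ref{heavy} and \ref{light}.1 give $e/n\le\mathsf k(A)\le1$ for all $A\in\mathcal A(G_0)$. Every factorization length of a sequence $B\in\mathcal B(G_0)$ therefore lies between $\mathsf k(B)$ and $\mathsf k(B)n/e$. Thus $\rho(G_0)\le n/e$.

3. Put $q=\mathsf q_j(G)$. Since $q\mid n$ and $q<m$, we have $n/q\ge c+1$. The hypothesis on $d$ says that $m\ge(c+1)(j+1)$. Hence
\begin{equation}\label{qd}
q\le\frac n{c+1}=m-\frac m{c+1}\le m-j-1=d\,.
\end{equation}
By Lemma \ref{known}.1, there is a $d$-congruent set $G_0\subset G$ that is not half-factorial. We first show that $G_0$ is an LCN-set.

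Since $uj<e$, every subset of $G_0$ with at most $j$ elements is an LCN-set by Lemma \ref{light}.2. As $j<d$, every such subset is half-factorial by \eqref{small}. Lemma \ref{denominator} shows that $q(1-\mathsf k(A))\in d\Z$ for all $A\in\mathcal A(G_0)$. If $\mathsf k(A)<1$, then \eqref{qd} would give $0<q(1-\mathsf k(A))<d$, which is impossible. So $G_0$ is an LCN-set.

If $\mathsf r(G)\ge d+1$, then both assertions hold, by Lemma \ref{known}.2. Suppose that $r:=\mathsf r(G)\le d$. By \eqref{small}, all subsets of $G_0$ with at most $r+1$ elements are half-factorial. We apply Lemma \ref{denominator} again, now with $r+1$ in place of $j$. Since $\mathsf q_{r+1}(G)=1$, all atoms over $G_0$ have cross number in $1+d\Z$. As $G_0$ is an LCN-set and is not half-factorial, some $A\in\mathcal A(G_0)$ has $\mathsf k(A)\ge d+1$. Lemma \ref{basic}.3 yields
\[
\rho^*(G,d)\ge\rho(G_0)\ge\mathsf k(A)\ge d+1>1+d/2\,.
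\]
Moreover $\mathsf k(A)>r$, so by Lemma \ref{basic}.5 this case does not occur for $p$-groups.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\mathcal L(G)=\mathcal L(H)=\mathcal L(H')=\mathcal L(G')$. Put $n=n_r$.

\smallskip
1. Put $d=m-j-1$. The hypothesis gives $n\ge m\ge2(j+1)\ge4$. Hence $\mathsf D(G)\ge4$ and $|G|\ge2^{r-1}n\ge2^{r+1}$, so that
\[
r+1\le\log_2|G|\le d\le n-2\,.
\]
Lemma \ref{invariance}.2 shows that $\exp(G')=n$, which is the assertion for $j=1$. Let $j\ge2$ and put $m'=\mathsf q_j(G')$. Both $m$ and $m'$ divide $n$.

Suppose that $m'<m$. Proposition \ref{key}.1 gives $d\in\Delta_1(G)=\Delta_1(G')$. We apply Proposition \ref{key}.2 to $G$ and Proposition \ref{key}.3 to $G'$, and obtain
\[
\rho^*(G,d)\le1+\frac d{j+1}<1+\frac d2\le\rho^*(G',d)\,.
\]
This contradicts Lemma \ref{invariance}.1.

Suppose that $m'>m$. Then $d'=m'-j-1$ satisfies
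\[
d'>d\ge\max\Big\{(j+1)\frac n{m'},\ \log_2|G|\Big\}\,.
\]
So Proposition \ref{key} applies with $m'$ in place of $m$. Its first statement, for the group $G'$, gives $d'\in\Delta_1(G')=\Delta_1(G)$. Since $\mathsf q_j(G)<m'$, its third and second statements, both for the group $G$, give
\[
1+\frac{d'}2\le\rho^*(G,d')\le1+\frac{d'}{j+1}\,.
\]
This is impossible for $j\ge2$. Therefore $m'=m$.

\smallskip
2. Let $j\in[1,r]$ and $m=\mathsf q_j(G)$. Since $m\ge n_1$, we have
\[
m-j-1\ge n_1-r-1\qquad\text{and}\qquad(j+1)\frac nm\le(r+1)\frac n{n_1}\,.
\]
By 1., $\mathsf q_j(G')=\mathsf q_j(G)$ for all $j\in[1,r]$. Thus $G$ embeds into $G'$, and $G\cong G'$ by Lemma \ref{invariance}.3.

\smallskip
3. Put $d_0=n_1-r-2$. Then $d_0\ge r+2$ and $n\ge n_1\ge2r+4$. So $\mathsf D(G)\ge4$, and $\exp(G')=n$ by Lemma \ref{invariance}.2. In particular, $G$ and $G'$ are both $p$-groups.

We apply Proposition \ref{key}.3 to $G$ with $m=n_1$ and $j=r+1$. Since $\mathsf q_{r+1}(G)=1<n_1$ and $r<d_0$, it shows that $d_0\notin\Delta_1(G)=\Delta_1(G')$. Lemma \ref{known}.2 now gives $\mathsf r(G')\le d_0$. Thus both groups have rank at most $d_0$.

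Suppose that $\mathsf q_j(G)\ne\mathsf q_j(G')$ for some $j\in[1,r]$, and let $m$ be the larger of these two numbers. Then $m\mid n$ and $m\ge n_1$, so that
\[
d:=m-j-1>d_0\ge(j+1)\frac nm\,.
\]
Proposition \ref{key}.1, applied to the group with the larger value of $\mathsf q_j$, gives $d\in\Delta_1(G)=\Delta_1(G')$. By Proposition \ref{key}.3, the other group has rank at least $d+1>d_0$, a contradiction. Hence $G$ embeds into $G'$, and Lemma \ref{invariance}.3 completes the proof.
\end{proof}

\section{Concluding remarks}\label{s5}

Theorem \ref{main} falls short of Conjecture \ref{conj}. It characterizes no group with $n_r\ge n_1^2$ or $r\ge n_1$, and for homocyclic groups it adds nothing to \cite{Zh18b, Zh26}. Its two numerical conditions have different origins.

The condition $m-j-1\ge(j+1)n/m$, where $n=\exp(G)$, is nearly optimal for the upper bound in Proposition \ref{key}.2. Let $c\ge1$ and $k\ge3$ be integers, and put $m=(c+1)k$ and $n=cm$. The condition then reads $j\le k-1$. For $j=k+1$ we have $d=m-j-1=ck-2$. Every group of exponent $n$ has an element $g$ of order $ck$, and by Lemma \ref{basic}.4 the set $\{g,-g\}$ has minimal distance $d$ and elasticity $1+d/2$. So $\rho^*(G,d)\ge1+d/2$ whatever the value of $\mathsf q_j(G)$, and the comparison made in Section \ref{s4} is no longer available.

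The condition involving $\log_2|G|$ serves to exclude atoms of cross number greater than $1$, through Lemma \ref{heavy}. Theorem \ref{main}.3 shows that it can be dispensed with for $p$-groups. We do not know whether the same is true for arbitrary exponents, that is, whether the following special case of Conjecture \ref{conj} holds.

\begin{conjecture}
Theorem \ref{main}.3 remains valid when $n_r$ is not a prime power.
\end{conjecture}

By \eqref{simple}, this is true whenever $n_r/n_1\ge\log_2n_r$.

\end{document}
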